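\documentclass[notitlepage,aps,12pt,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{procedure}{Procedure}
\newcommand{\hf}{h_{\mathrm{flow}}}
\newcommand{\hs}{h_{\mathrm{sea}}}
\newcommand{\hb}{h_{\mathrm{braid}}^{(n)}}
\newcommand{\hT}{h_T^{(n)}}

\begin{document}

\title{Power-law convergence for braids of particle trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological entropy of a two-dimensional flow can be estimated from the
braid traced by $n$ particles. Computations suggest that the estimate improves
with $n$, but the rate has remained open. We prove a power-law bound. For every
smooth, time-periodic, incompressible flow of positive entropy in a disk, the
braid of $n$ random particles observed for a time $T\le e^{c\sqrt n}$ falls
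short of the entropy by at most $Cn^{-\alpha}+C(\log n)/T$. If the flow has a
chaotic sea whose closure carries the entropy, then the infinite-time braid
entropy is within $Cn^{-\alpha}$ of the true value. Both statements hold outside
an event of probability $Ce^{-c\sqrt n}$. We assume neither uniform
hyperbolicity nor any rate of mixing.
\end{abstract}

\maketitle

\textbf{Particles drifting in a stirred fluid wind around one another, and the
resulting braid gives a lower bound on the complexity of the flow. How many
particles does it take to make the bound accurate? We show that each additional
digit costs at most a fixed factor in their number. Random particles hold a
material loop in place almost all of the time. During the rare moments when they
fail to do so, a single chaotic particle can preserve the stretching that has
been accumulated.}

\section{Introduction}

\subsection{How many floats?}

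Release a few floats in a stirred fluid and record how they pass around one
another. The record is a braid. An imaginary rubber band caught on the floats is
stretched by this braid, and its growth rate estimates the topological entropy
of the flow. Thiffeault~\cite{T10} made this into a practical method and tried it
on ten floats in the Labrador Sea. He noted that the estimate seems to improve
only slowly as floats are added, and left the rate of convergence open. Here we
bound the error by a power of the number of floats.

Let $f$ be a $C^\infty$ diffeomorphism of the closed unit disk $D$ that preserves
area and orientation, such as the period map of a smooth incompressible flow.
Time is counted in periods. We assume that the topological entropy $\hf$ is
positive. Release $n\ge3$ particles independently and uniformly in $D$. For a
loop $\gamma$ among the particles, let $L_t(\gamma)$ be the intersection number
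that the method of~\cite{T10} computes from the braid at time $t$ (see
Section~\ref{sec:loops}). The finite-time and infinite-time braid entropies are
\begin{equation}
  \hT=\frac1T\log\sup_\gamma\frac{L_T(\gamma)}{L_0(\gamma)},\qquad
  \hb=\lim_{T\to\infty}\hT .
  \label{eq:def}
\end{equation}

A \emph{chaotic sea} is an invariant set of positive area on which area is
ergodic and has a positive Lyapunov exponent. One exists exactly when the metric
entropy of area is positive~\cite{Pesin}. We write $\hs$ for the topological
entropy of $f$ on the closure of the sea, by which we mean the support of its
area measure.

\begin{theorem}\label{thm:main}
There are constants $C,c,\alpha>0$, depending only on $f$ and, in part (b), on the
sea, such that each of the following holds with probability at least
$1-Ce^{-c\sqrt n}$.
\begin{itemize}
\item[(a)] For all $1\le T\le e^{c\sqrt n}$,
\[
  \hT\ \ge\ \hf-Cn^{-\alpha}-\frac{C\log n}{T}.
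\]
\item[(b)] If $f$ has a chaotic sea, then
\[
  \hs-Cn^{-\alpha}\ \le\ \hb\ \le\ \hf .
\]
\end{itemize}
\end{theorem}

When $\hs=\hf$, part (b) says that
\begin{equation}
  0\le\hf-\hb\le Cn^{-\alpha}.
  \label{eq:rate}
\end{equation}
This applies whenever $f$ is topologically transitive and has positive metric
entropy, because all ergodic measures of positive entropy then belong to one
homoclinic class~\cite{BCS22}. The theorem also allows islands and arbitrarily
sticky regions.

\subsection{Braids and horseshoes}

Braids entered the study of stirring with Boyland, Aref and
Stremler~\cite{BAS}. Asymptotic invariants of braids of nonperiodic orbits were
constructed by Gambaudo and P\'ecou~\cite{GP}. The approach of the braid entropy
to $\hf$ was examined numerically in~\cite{FT,T10}, and with a faster algorithm
in~\cite{Etec}. The closest work is that of Budi\v{s}i\'c and
Thiffeault~\cite{BT}. Up to the choice of initial loop, $\hT$ is their
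finite-time braiding exponent. They fitted models to its dependence on $n$ and
pointed out that no theorem was available.

For well-chosen \emph{periodic} orbits, rigorous approximation results exist.
Alves and Meiwes~\cite{AM} and Meiwes~\cite{Meiwes} recover the entropy by
surrounding one of Katok's horseshoes~\cite{Katok,KM} with periodic orbits.
These results give no rate, and randomly released particles do not lie on such
orbits. We have found no rate for random particles in the literature.

We keep the idea of surrounding a horseshoe, but use whichever particles happen
to be nearby. The power law comes from the strong positive recurrence theorem of
Buzzi, Crovisier and Sarig~\cite{BCS25}, which makes long excursions from the
horseshoe exponentially rare. This gives part (a). Part (b) needs more. With $n$
fixed there can be times when the particles leave a hole, and we must rule out
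that the loop then slips and unwinds. We do so by resampling two short pieces of
one trajectory, a device inspired by Gou\"ezel's pivots for random
walks~\cite{Gouezel}, followed by a Peierls-type count.

Section~\ref{sec:braids} sets up loops and a way to certify that they are long.
Section~\ref{sec:entropy} describes the horseshoe and proves part (a).
Section~\ref{sec:random} proves part (b), and Section~\ref{sec:discussion} lists
what remains open. The Appendix derives the horseshoe from known results.
Throughout, $C$ and $c$ denote positive constants that do not depend on $n$ or
$T$ and may change from line to line. We put
$\Lambda=\max(\|Df\|_\infty,\|Df^{-1}\|_\infty)>1$.

\section{Braids}
\label{sec:braids}

\subsection{Loops and their length}
\label{sec:loops}

Let $P_t=f^t(P_0)$ be the set of particles at time $t$, and let $\delta_t$ be the
smallest gap between their horizontal coordinates. Area is invariant, so
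$\mathbb P(\delta_t<\epsilon)\le Cn^2\epsilon$. The \emph{axis} at time $t$ is the
polygonal line from $(-1,0)$ to $(1,0)$ through the particles, taken from left to
right. A \emph{loop} is a simple closed curve in $D\setminus P_0$ that encloses at
least two particles, but not all of them.

Among curves homotopic to $f^t\gamma$ in $D\setminus P_t$, let $L_t(\gamma)$ be
the least number of intersections with the axis, and $\ell_t(\gamma)$ the infimum
of Euclidean length. The number $L_t$ can be computed from the braid alone, using
Dynnikov coordinates~\cite{Dynnikov,Moussafir,T10}. The length $\ell_t$ changes
by at most a factor $\Lambda$ per period.

\begin{lemma}\label{lem:compare}
We have $\frac13\delta_tL_t\le\ell_t\le8L_t$. Almost surely the limit
in~\eqref{eq:def} exists, and $0\le\hb\le\hf$.
\end{lemma}

\begin{proof}
The axis cuts a loop in minimal position into $L_t$ arcs. Each can be replaced by
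a path that runs vertically to $\partial D$, along $\partial D$, and vertically
back. Its length is at most $4+\pi<8$.

Next let $\nu_i$ be the minimal number of intersections with a vertical chord
between the $i$th and $(i+1)$th particles. Every representative has length at
least $\delta_t\sum\nu_i$. These chords cut a tight representative into
$\sum\nu_i$ arcs, each in a slab that contains one particle. Each arc can be
drawn to meet the axis at most three times, so $L_t\le3\sum\nu_i$.

The sequence $T\hT$ is subadditive over $f\times\dots\times f$. It is
nonnegative, since some loop has the least possible value $L_0=2$. Its first term
is at most $\log(24\Lambda/\delta_1)$, which is integrable. Kingman's theorem
gives the limit.

Finally, fix a graph with smooth edges $e$ dual to the axis at time $0$. Every
loop is homotopic to a path of $L_0(\gamma)$ edges. Hence
$L_T(\gamma)/L_0(\gamma)\le3\delta_T^{-1}\max_e\operatorname{length}(f^Te)$.
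These lengths grow at exponential rate at most $\hf$~\cite{Yomdin}, and
$\delta_T\ge T^{-2}$ for large $T$ by the Borel--Cantelli lemma.
\end{proof}

\subsection{Gates}

We carry objects drawn at time $t$ back by $f^{-t}$, so that they all live on the
surface $\operatorname{int}D\setminus P_0$. Give this surface a complete
hyperbolic metric of finite area. Its universal cover is a plane with a circle at
infinity, and nothing below depends on the metric chosen.

A \emph{post} is a simple arc that joins two different particles and avoids the
others. A lift of a post is a line that cuts the plane in two and has two
distinct endpoints at infinity. Different lifts of a post have different pairs of
endpoints, since the stabilizer of a cusp fixes no other point.

Take two disjoint posts, ending at four different particles. Join them by a
\emph{sill}, an arc that avoids the particles and meets the posts only at its
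ends. This H-shaped figure lifts to H-shaped figures in the plane, which we call
\emph{gates}. The \emph{interior} of a gate is the region between its two lifted
posts. Behind each lifted post lies a closed arc of the circle at infinity. These
two disjoint arcs are the \emph{ends} of the gate, and we identify gates with the
same ends.

A gate $G'$ is \emph{inside} $G$ if the two ends of $G$ are contained in the two
ends of $G'$, one in each. A line that runs from one end of $G$ to the other must
then cross both posts of $G'$. The relation is transitive.

\begin{lemma}\label{lem:nest}
Suppose two new posts, with four different endpoints, are disjoint from each
other and from the posts of a gate $G$. Suppose each crosses the sill of $G$
exactly once. Together with the piece of sill between them, they lift to a gate
$G'$ inside $G$. The posts of $G'$ lie in the interior of $G$, and each meets the
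lifted sill of $G$ exactly once.
\end{lemma}

\begin{proof}
Lift the new posts through their intersections with the lifted sill. Each lift
avoids the two old lifted posts and is crossed exactly once by an arc joining
them. It therefore separates them.
\end{proof}

\section{Topological entropy}
\label{sec:entropy}

\subsection{Entropy of the flow}

Consider affine coordinates $(\xi,\eta)$ in which $R=[-3,3]^2$ is a small
parallelogram in the interior of $D$. A \emph{horizontal curve} is the graph of a
$C^1$ function $[-3,3]\to(-1,1)$ with slope at most $1/10$ in absolute value. A
\emph{horizontal strip} is the closed region between two disjoint horizontal
curves. Vertical curves and strips are defined by exchanging $\xi$ and $\eta$.

Fix $\chi>0$. A \emph{branch} of duration $\tau$ is a vertical strip $V$ such that:
\begin{itemize}
\item $H=f^\tau V$ is a horizontal strip, and the vertical sides of $V$ go to the
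vertical sides of $H$;
\item on $V$, $Df^\tau$ preserves the cone of slopes at most $1/10$, and expands
the $\xi$ component of its vectors by at least $e^{\chi\tau}$;
\item on $H$, the same holds for $Df^{-\tau}$ with $\xi$ and $\eta$ exchanged.
\end{itemize}
If $\Gamma$ is a horizontal curve, so is $f^\tau(\Gamma\cap V)$. The strip $V$ has
area at most $Ce^{-\chi\tau}$ and contains exactly one fixed point of $f^\tau$. It
is a connected component of $R\cap f^{-\tau}R$, so two branches of the same
duration are equal or disjoint.

We shall label branches by \emph{letters} $i$, with strips $V_i,H_i$ and
durations $\tau_i$. Branches compose, so each word $w$ also labels a branch, with
$V_{ww'}=V_w\cap f^{-\tau_w}V_{w'}$ and $\tau_{ww'}=\tau_w+\tau_{w'}$.

\begin{proposition}\label{prop:horseshoe}
Let $h$ be $\hf$ or $\hs$. After replacing $f$ by an iterate, and $h$ by the
corresponding multiple, there are $R$, $\chi$ and a countable alphabet of
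branches with the following properties.
\begin{itemize}
\item[(H1)] The durations have greatest common divisor $1$. For some $\kappa>0$,
the number $Z_\tau$ of letters of duration $\tau$ satisfies
\[
  \sum_\tau Z_\tau e^{-h\tau}=1,\qquad Z_\tau\le Ce^{(h-\kappa)\tau}.
\]
\item[(H2)] At most $K_0$ words of any given duration share the same strip, where
$K_0$ is a constant. There are fifteen \emph{special} letters with a common
duration $\tau_*$ and disjoint strips.
\item[(H3)] In the case of a sea, there is a stationary ergodic random
\emph{code}: a tiling of the time axis by integer intervals, each labeled by a
letter of that duration. The code determines, equivariantly, a trajectory that
lies in $V_i$ at the start of every interval labeled $i$. The position at time
$0$ has a law $\mu$ with bounded density. Special letters occur with positive
frequency. Given that two specified tiles carry special letters, and given the
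rest of the code, each of their $15^2$ labelings has probability at least some
fixed $p>0$.
\end{itemize}
\end{proposition}

The proof is in the Appendix. Passing to an iterate $f^d$ does not affect
Theorem~\ref{thm:main}: all entropies are multiplied by $d$, and $\ell_t$ changes
by a bounded factor between multiples of $d$. We may also assume that $n$ is
large, because $\hT\ge0$.

\subsection{Pinning the horseshoe}

Put
\begin{equation}
  M=\Bigl\lfloor\frac{\log n}{2\log\Lambda}\Bigr\rfloor,\qquad
  \alpha=\frac{\kappa}{2\log\Lambda}.
  \label{eq:alpha}
\end{equation}
The four \emph{standard zones} are the components of
$\{1<|\xi|<2,\ 1<|\eta|<3\}$. The four \emph{zones of a letter} $i$ are the
components of
\[
  \{y\in V_i:\ 2<|\xi(f^{\tau_i}y)|<3,\ 1<|\eta(y)|<3\}.
\]
A time $t$ is \emph{pinned} if $P_t$ meets every standard zone and every zone of
every letter of duration at most $M$. By (H1) there are at most $4+4e^{hM}$ such
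zones, which is polynomial in $n$. Each has area at least
$c\Lambda^{-M}\ge c/\sqrt n$. Hence
\begin{equation}
  \mathbb P(t\text{ is not pinned})\le Ce^{-c\sqrt n}.
  \label{eq:pinned}
\end{equation}

At each pinned time we fix two \emph{standard posts}. Take the segments
$\xi=\pm3/2$, $|\eta|\le1$, and extend each through the standard zones until it
ends at a particle above and a particle below. For each letter $i$ with
$\tau_i\le M$ we build two \emph{$i$-posts} in the same way. They start from the
parts with $|\eta|\le1$ of the vertical curves
$f^{-\tau_i}(H_i\cap\{\xi=\pm5/2\})$, and are extended through the zones of $i$.
Almost surely no particle ever lies on these fixed curves, or on the loop
$\gamma_0$ defined below.

Each post meets every horizontal curve exactly once. Using a piece of any
horizontal curve as a sill, we obtain the \emph{standard gates} and the
\emph{$i$-gates} of time $t$.

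The $i$-posts lie in $|\xi|<1$, and $\tau_i$ periods later they lie in
$2<|\xi|<3$. Standard posts always lie in $1<|\xi|<2$. Lemma~\ref{lem:nest}
therefore gives two rules, valid when the times involved are pinned.
\begin{itemize}
\item[(R1)] Inside each standard gate of time $t$ there is an $i$-gate of time $t$.
\item[(R2)] Inside each $i$-gate of time $t$ there is a standard gate of time
$t+\tau_i$.
\end{itemize}
For pinned times $s<t$, let $N(s,t)$ be the minimum, over standard gates $G$ of
time $s$, of the number of standard gates of time $t$ inside $G$. Let $\gamma_0$
be the boundary of the upper half of $R$. At a pinned time it is a loop.

\begin{lemma}\label{lem:N}
For pinned times $0\le s<t<u$ and any $T\ge t$,
\begin{gather}
  N(s,u)\ge N(s,t)\,N(t,u), \label{eq:super}\\
  L_T(f^{-s}\gamma_0)\ge c\,\Lambda^{-(T-t)}N(s,t). \label{eq:length}
\end{gather}
\end{lemma}

\begin{proof}
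Fix two points at infinity that are not cusps, and consider the standard gates of
one given time that have one of these points in each end. Their posts are
pairwise equal or disjoint and separate the two points, so they are linearly
ordered. A sill crosses no standard post, so the two posts of each gate are
neighbors in this order. Distinct gates in the collection thus have disjoint
interiors. Moreover no gate is inside two of them, since one end of the first and
the opposite end of the second cover the circle. Choosing the two points in the
ends of a standard gate of time $s$ proves~\eqref{eq:super}.

At time $s$, the loop $\gamma_0$ crosses each standard post once. A lift of
$\gamma_0$ therefore runs from one end to the other of a standard gate $G$, whose
sill lies on $\eta=0$. It does the same for the distinct gates $g^kG$,
$k\in\mathbb Z$, where $g$ is the deck transformation that translates the lift by
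one period.

Every homotopic closed curve has a $g$-invariant lift with the same endpoints.
That lift passes through $N(s,t)$ standard gates of time $t$ inside $G$, and
through all their translates by powers of $g$. By the first paragraph these gates
are distinct and have disjoint interiors. Passing through one takes Euclidean
length at least $c$ at time $t$. Hence $\ell_t(f^{-s}\gamma_0)\ge cN(s,t)$, and
Lemma~\ref{lem:compare} gives~\eqref{eq:length}.
\end{proof}

\subsection{Entropy of the braid over finite times}

\begin{lemma}\label{lem:growth}
There is a constant $t_0$ such that, if $t-s\ge t_0$ and all times in $[s,t]$ are
pinned, then
\[
  \log N(s,t)\ge(h-Cn^{-\alpha})(t-s)-C .
\]
\end{lemma}

\begin{proof}
Let $G$ be a standard gate of time $s$ with sill $\Gamma$. Let $w$ be a word of
duration $t-s$ whose letters all have duration at most $M$. Applying (R1) and
(R2) alternately along $w$ gives a standard gate $G_w$ of time $t$ inside $G$.
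At each step the new posts lie in the interior of the previous gate and meet its
sill once. By induction, each post of $G_w$ meets the lift of $\Gamma$ exactly
once, at a point that lies in $V_w$ at time $s$. Words with different strips thus
give different gates. By (H2), $N(s,t)$ is at least the number of such words
divided by $K_0$.

To count words, view $Z_\tau e^{-h\tau}$ as the law of the steps of a renewal
process. The number of all words of duration $m$, multiplied by $e^{-hm}$, is the
probability of a renewal at time $m$. By (H1) and the renewal theorem, this is at
least some $2u>0$ for all $m\ge t_0$. The words containing a letter longer than
$M$ contribute at most $Cme^{-\kappa M}\le Cmn^{-\alpha}$. Consequently
\[
  N(s,t)\ge\frac{u}{K_0}\,e^{h(t-s)}\qquad\text{if }\ t_0\le t-s\le cn^{\alpha}.
\]
Cut a longer interval into at most $1+Cn^{-\alpha}(t-s)$ such pieces, and
use~\eqref{eq:super}.
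\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $h=\hf$. By~\eqref{eq:pinned}, after decreasing $c$, all times up to
$e^{c\sqrt n}$ are pinned with probability at least $1-Ce^{-c\sqrt n}$. The
parallelogram $\gamma_0$ meets each segment of the axis at most twice, so
$L_0(\gamma_0)\le2(n+1)$. For $T\ge t_0$, combine this with
Lemma~\ref{lem:growth} and~\eqref{eq:length}, taking $s=0$. For $T<t_0$ the claim
holds by enlarging $C$.
\end{proof}

\noindent\textbf{Remarks:}
\begin{itemize}
\item The proof uses the single loop $\gamma_0$, which is chosen before the
particles are released.
\item No property of area as a dynamical measure was needed, other than its
invariance. The horseshoe may have zero area, and almost every trajectory may be
regular.
\end{itemize}

\section{Random braids over infinite times}
\label{sec:random}

Now take $h=\hs$. Times that are not pinned are rare, but Lemma~\ref{lem:growth}
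says nothing across them. If $N(s,t)$ vanished across even one of them,
\eqref{eq:super} would be useless. We shall enclose these times in intervals of
small total length, across each of which $N\ge1$.

Since $\mu$ has bounded density, normalized area can be written as
$\rho\mu+(1-\rho)\mu'$, with $0<\rho<1$ and $\mu'$ an invariant probability
measure. We generate the particles accordingly. With probability $\rho$ a
particle is \emph{coded}, and its trajectory comes from an independent copy of the
code in (H3). Otherwise it is drawn from $\mu'$.

\subsection{One particle as a relay}

Sort the fifteen special strips $H_i$ from bottom to top into five consecutive
triples. The middle letters of these triples are the \emph{entry letters}. Sort
the special strips $V_j$ from left to right in the same way, and call the five
middle letters the \emph{exit letters}.

\begin{lemma}[Relay]\label{lem:relay}
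Fix $s<t$, a word $w$ of duration $t-s$, and the trajectories of all particles
except a coded particle $x$. Suppose that none of them lies in $V_w$ at time $s$.
Then there are an entry letter $i$ and an exit letter $j$ with the following
property. If the code of $x$ reads $iwj$ on $[s-\tau_*,t+\tau_*]$, and the times
$s-\tau_*$, $t$ and $t+\tau_*$ are pinned, then
\[
  N(s-\tau_*,t+\tau_*)\ge1 .
\]
\end{lemma}

Nothing is assumed about the braid between times $s$ and $t$.

\begin{proof}
\emph{Directions.} Let $B$ be the material disk that equals $V_w$ at time $s$ and
$H_w$ at time $t$. If the code reads $iwj$, then $x$ is in its interior. A
\emph{ray} is a simple arc from $\partial B$ to a particle other than $x$, which
otherwise avoids $B$ and the particles.

Use the upper half-plane model in which a lift of $B\setminus\{x\}$ runs into the
cusp $\infty$ and has stabilizer generated by $z\mapsto z+1$. The boundary of this
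lift is a line covering $\partial B$. The lifts of a ray that start on this line
end at real numbers differing by integers. They define the \emph{direction} of the
ray in $\mathbb R/\mathbb Z$. Disjoint lifted rays with different endpoints are
ordered on $\mathbb R$ as their starting points are ordered on the line.

Moving $x$ within $B$ changes the surface by a homeomorphism supported in $B$,
which does not move any ray. So directions can be computed with $x$ at a fixed
interior point of $B$, independently of the rest of its code.

\emph{Choice of $i$ and $j$.} At time $s$, the disk $B$ cuts each special
horizontal strip into a left arm and a right arm. Group the three left arms of
each triple together, and likewise the three right arms. The ten groups are
disjoint and are attached to $\partial B$ in a definite cyclic order. We may assume
that each contains a ray, since otherwise the hypotheses hold for no $i$ and $j$.
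By the order property, the directions of the rays in the ten groups lie in ten
disjoint arcs of $\mathbb R/\mathbb Z$, in the same cyclic order. Call them
$A_i^\pm$, where $i$ is the entry letter of the triple.

At time $t$, the disk $B$ cuts each special vertical strip into an upper and a
lower arm. In the same way we obtain ten disjoint arcs $E_j^\pm$, indexed by the
exit letters.

Two families of ten disjoint arcs have at most twenty intersecting pairs. To see
this, mark a point in each nonempty intersection and go once around the circle.
Between consecutive marks we leave an arc of one of the families, and each arc is
left only once. There are twenty-five pairs $(i,j)$, so for one of them
\begin{equation}
  (A_i^+\cup A_i^-)\cap(E_j^+\cup E_j^-)=\emptyset .
  \label{eq:disjoint}
\end{equation}
Fix the first such pair, and suppose that the hypotheses hold for it. Lift
$A_i^\pm$ to an increasing sequence of real intervals $A_m$, $m\in\mathbb Z$.
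Lift $E_j^\pm$ to an increasing sequence $E_r$, $r\in\mathbb Z$.

\emph{Gates from the past.} Let $G$ be any standard gate of time $s-\tau_*$. Let
$i'$ and $i''$ be the outer letters of the triple of $i$. By (R1), $G$ contains an
$i'$-gate and an $i''$-gate. At time $s$ their sills cross $B$ from left to right,
one below $x$ and one above, because $x\in H_i$. Their posts lie in the arms.

Following a sill out of $B$, and then either half of a post, gives a ray. A
crossing of $B$ below $x$ lifts to connections from $A_m$ to $A_{m+1}$ for all $m$
of one parity. A crossing above $x$ does the same for the other parity. Thus for
\emph{every} $m$, some deck translate of one of these two gates has one end in
$A_m$ and the other in $A_{m+1}$.

\emph{Gates for the future.} Let $j'$ and $j''$ be the outer letters of the triple
of $j$. At time $t$ the two $j'$-posts cross $B$ from bottom to top on one side of
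$x$. The two $j''$-posts do so on the other side. Outside $B$, each post consists
of two rays. Take sills along the upper side of $B$, which is a horizontal curve.
As before, for \emph{every} $r$ there is a $j'$-gate or a $j''$-gate both of whose
posts run from $E_r$ to $E_{r+1}$.

\emph{Conclusion.} By~\eqref{eq:disjoint}, each $A_m$ lies in a gap between
consecutive $E_r$. The $A_m$ tend to infinity, so we can choose $m$ such that
$A_m$ lies between $E_r$ and $E_{r+1}$ while $A_{m+1}$ lies beyond $E_{r+1}$. The
future gate with index $r$ then has $A_m$ in one end and $A_{m+1}$ in the other.
It is therefore inside the past gate with index $m$, and so inside a translate of
$G$. By (R2) it contains a standard gate of time $t+\tau_*$. Translating back
finishes the proof.
\end{proof}

A \emph{slot} of a coded particle $x$ is a tile of its code that carries a special
letter. Its \emph{skeleton} is its code with the labels of the slots erased. A
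\emph{trial} is a pair of slots $[s-\tau_*,s]$ and $[t,t+\tau_*]$ with $s<t$. The
trial \emph{spans} the interval $[s-\tau_*,t+\tau_*]$. It is \emph{clear} if no
other particle lies in $V_w$ at time $s$, where $w$ is the word between the slots.
It \emph{fails} if it is clear and its slots do not carry the letters $i,j$ of
Lemma~\ref{lem:relay}.

\begin{lemma}\label{lem:trials}
Condition on the other particles and on the skeleton of $x$. Consider $F$ trials
of $x$, which can be ordered so that the slots of each lie outside the intervals
spanned by the earlier ones. The probability that all of them fail is at most
$(1-p)^F$.
\end{lemma}

\begin{proof}
Condition further on the labels of all slots except the two of the last trial.
This decides which earlier trials fail. It also decides whether the last trial is
clear, and which letters $i,j$ it needs. By (H3), the last trial fails with
probability at most $1-p$. The claim follows by induction.
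\end{proof}

\subsection{Bad times}

Call a coded particle \emph{regular} at time $t$ if, for every $r\ge1$, each of the
intervals $[t-Kr,t]$ and $[t,t+Kr]$ contains at least $r$ of its slots. By the
ergodic theorem, we can fix the integer $K$ so that this has probability at least
$3/4$. A time is \emph{bad} if at least one of the following occurs.
\begin{itemize}
\item[(B1)] It is not pinned.
\item[(B2)] It lies between the slots of a trial that is not clear, and those
slots are at least $\sqrt n$ apart.
\item[(B3)] At most half of the coded particles are regular at that time.
\end{itemize}

The probability of (B1) is bounded by~\eqref{eq:pinned}. For (B2), a word of
duration $m$ has a strip of area at most $Ce^{-\chi m}$, and the other particles
are uniform and independent of $x$. The probability is thus at most
$Cn^2\sum_{m\ge\sqrt n}(m+1)e^{-\chi m}$. For (B3), give each particle the score
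$1$ if it is coded and regular, $-1$ if it is coded and not regular, and $0$
otherwise. The mean score is at least $\rho/2$, so Hoeffding's inequality gives
the bound $e^{-cn}$.

Altogether, a given time is bad with probability at most some
$\epsilon=Ce^{-c\sqrt n}$. The set of bad times is stationary. By Birkhoff's
theorem and Markov's inequality, its density is at most $\sqrt\epsilon$ with
probability at least $1-\sqrt\epsilon$. We work on this event and put
$\beta=2\sqrt\epsilon$. For all large $T$, the number $k$ of bad times in $[0,T]$
then satisfies
\begin{equation}
  k\le\beta T .
  \label{eq:k}
\end{equation}

Condition (B3) is what removes the need for a mixing rate. At any two times that
are not bad, however far apart, some coded particle is regular at both.

\subsection{Entropy across the bad times}

Fix a large $T$. The next procedure is a step in the proof; it need not be carried
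out on data.

\bigskip
\noindent\framebox{\begin{minipage}{.96\textwidth}
\begin{procedure}[Enclosing the bad times]\label{proc:cover}
\mbox{}
\begin{enumerate}
\item Take the intervals of radius $\lceil\sqrt n\,\rceil$ about the bad times in
$[0,T]$, together with $(-\infty,0]$ and $[T,\infty)$. Merge those that meet.
Declare all the bounded intervals \emph{unsealed}.
\item Take an unsealed interval $I=[s,t]$, and a coded particle $x$ that is regular
at both $s$ and $t$. Let $\Delta$ be the distance from $I$ to the nearest other
interval, and put $r_*=\max\{0,\lfloor(\Delta-t_0)/K\rfloor\}$.
\item For $r=1,\dots,r_*$, examine the trial made of the $r$th slot of $x$ before
$s$ and its $r$th slot after $t$. Stop at the first trial that does not fail.
Replace $I$ by the interval spanned by that trial, and declare it \emph{sealed}.
\item If all $r_*$ trials fail, replace $I$ and its nearest neighbor by the
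smallest interval containing that neighbor and $[s-Kr_*,t+Kr_*]$. If this interval
is bounded, declare it unsealed.
\item Repeat steps 2--4 until no unsealed interval remains.
\end{enumerate}
\end{procedure}
\end{minipage}}
\bigskip

The intervals stay disjoint, and all bad times stay in their interiors. In
particular their endpoints are not bad, so the particle in step~2 exists.

The $r$th trial lies in $[s-Kr,t+Kr]$, which keeps a distance at least $t_0$ from
the other intervals. It is clear by (B2), because its slots enclose $I$, which has
length at least $\sqrt n$ and contains the time $s$ that is not bad. The three
times required by Lemma~\ref{lem:relay} are pinned. Hence $N\ge1$ across every
sealed interval. A sealed interval also remains at distance at least $t_0$ from
the others, until it is absorbed.

Each round lowers the number of bounded intervals plus the number of unsealed
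ones. There are therefore at most $2k$ rounds. A round with $r$ failed trials adds
at most $2Kr+2K+t_0$ to the total length. If $F$ is the total number of failed
trials, the final intervals cover a part of $[0,T]$ of length at most
\begin{equation}
  Ck\sqrt n+2KF .
  \label{eq:cover}
\end{equation}

\begin{lemma}\label{lem:failures}
Almost surely, $F\le Cn\sqrt\beta\,T$ for all large $T$ for
which~\eqref{eq:k} holds.
\end{lemma}

\begin{proof}
Fix a particle $x$. For each round in which it has $r\ge1$ failed trials, record
the triple $(s,t,r)$. These triples and the skeleton of $x$ determine all its
failed trials. Each round takes its slots from outside the current intervals, and
then covers the trials it has examined. So the failed trials can be ordered as in
Lemma~\ref{lem:trials}.

We count the possible records. Any two of the recorded intervals $[s,t]$ are
disjoint, or one lies in the interior of the other. Like a string of matched
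parentheses, the family is determined by its set of left endpoints and its set of
right endpoints. The numbers $r$ add up to at most $T$, because no slot is used
twice. Listed in order of left endpoints, they are determined by their partial
sums. A record is thus described by three subsets of $\{0,\dots,T\}$, each with at
most $2k\le2\beta T$ elements. By the usual entropy bound for binomial
coefficients, there are at most $\exp(C_1\sqrt\beta\,T)$ records.

Condition on the other particles and the skeleton of $x$. Take a union bound over
all records whose trials can be ordered as in Lemma~\ref{lem:trials}, whether or
not the procedure produces them. The probability that one of them consists of at
least $C_2\sqrt\beta\,T$ trials, all failing, is at most
\[
  \exp\bigl[(C_1-pC_2)\sqrt\beta\,T\bigr].
\]
For $C_2=2C_1/p$ this is summable in $T$. Apply the Borel--Cantelli lemma to each
of the $n$ particles, and add up their failures.
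\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The upper bound is in Lemma~\ref{lem:compare}. By~\eqref{eq:k},
\eqref{eq:cover} and Lemma~\ref{lem:failures}, for all large $T$ the final
intervals cover a part of $[0,T]$ of length at most $\theta T$, where
\[
  \theta=C(\sqrt n\,\beta+n\sqrt\beta)\le Ce^{-c\sqrt n}.
\]
Let $(-\infty,s]$ and $[t,\infty)$ be the two unbounded intervals. Then
$s+(T-t)\le\theta T$. The interval $[s,t]$ consists of sealed intervals alternating
with at most $k+1$ gaps. Every gap has length at least $t_0$ and contains only
pinned times. By~\eqref{eq:super} and Lemma~\ref{lem:growth},
\[
  \log N(s,t)\ge(\hs-Cn^{-\alpha})(1-\theta)T-C(\beta T+1).
\]
Take $\gamma=f^{-s}\gamma_0$. Lemma~\ref{lem:compare} gives
$L_0(\gamma)\le C\Lambda^s/\delta_0$. With~\eqref{eq:length} we obtain
\[
  \hT\ge\frac{\log N(s,t)}{T}-\theta\log\Lambda-\frac{C+\log(1/\delta_0)}{T}.
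\]
Letting $T\to\infty$ gives $\hb\ge\hs-Cn^{-\alpha}$. This holds on an event of
probability at least $1-\sqrt\epsilon$.
\end{proof}

\noindent\textbf{Remarks:}
\begin{itemize}
\item If particles are added one at a time, the Borel--Cantelli lemma shows that
part (b) holds almost surely for all large $n$.
\item By subadditivity, $\mathbb E\hT\ge\mathbb E\hb$. In the presence of a sea,
the ensemble average therefore satisfies $\mathbb E\hT\ge\hs-Cn^{-\alpha}$ at
\emph{every} time $T$.
\end{itemize}

\section{Discussion}
\label{sec:discussion}

For a flow whose entropy is carried by the closure of a chaotic sea,
\eqref{eq:rate} says that $O(\varepsilon^{-1/\alpha})$ random particles determine
$\hf$ to within $\varepsilon$. The exponent in~\eqref{eq:alpha} compares two
rates. One is the rate $\kappa$ at which long excursions from the horseshoe become
rare, when orbits are counted as entropy counts them. The other is the largest
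rate of stretching, which sets how thin a region the particles must hit. The speed
at which the particles themselves mix does not appear.

We do not claim that this exponent is optimal. Nor does the proof give a numerical
value for it, since $\kappa$ comes from an existence theorem.

The sea is needed only for times beyond $e^{c\sqrt n}$, where it supplies the
randomness used by the relay. For flows with positive topological entropy and zero
metric entropy, we have proved part (a) but no infinite-time rate. Finally, both
periodicity in time and infinite smoothness enter through
Proposition~\ref{prop:horseshoe}. Ocean flows are not periodic, and a rate for them
would require a replacement for that proposition.

\appendix

\section{Construction of the horseshoe}

Extend $f$ to a $C^\infty$ diffeomorphism of the sphere. We work in one homoclinic
class contained in $D$, so the dynamics outside $D$ plays no part. We use five
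known results.

\medskip\noindent\textbf{(A1) Homoclinic classes}~\cite{BCS22}. Every ergodic
measure of positive entropy is carried by a homoclinic class, and is
homoclinically related to that class. The support of an ergodic SRB measure, and so
the closure of a chaotic sea, is a homoclinic class. Since $f$ has a measure of
maximal entropy on $D$~\cite{Newhouse}, some class in $D$ has entropy $\hf$.

\medskip\noindent\textbf{(A2) Coding.} Let $X$ be a homoclinic class of entropy
$h>0$. By~\cite{BCS25} it is strongly positively recurrent, and Theorem~10.5 of
that paper gives the following for every small $\chi_0>0$. There are an
irreducible, strongly positively recurrent countable Markov shift
$(\Sigma,\sigma)$ of entropy $h$, and a H\"older map $\pi:\Sigma\to X$ with
$\pi\sigma=f\pi$. The unstable direction $E^u$ at $\pi(z)$ is H\"older in $z$.
Projection preserves the entropy of invariant measures, and every ergodic measure
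on $X$ of entropy greater than $\chi_0$ has an ergodic lift.

This coding is a component of the one built by Sarig~\cite{Sarig13} and Ben
Ovadia~\cite{BenOvadia}. Hence for each symbol $a$ there is a $K_0$ such that at
most $K_0$ sequences containing $a$ infinitely often in both directions have the
same image.

\medskip\noindent\textbf{(A3) Returns.} In that coding, each symbol is associated
with finitely many Pesin charts. All points coded by a given finite path follow one
and the same chain of charts~\cite[Section~12]{Sarig13}. The graph transform along
the chain gives Katok's return lemma (\cite[Section~3]{Katok},
\cite[Theorem~S.4.16]{KM}, \cite[Section~4]{Sarig13}) in the following form.

Let $z\in\Sigma$, and let $R$ be a sufficiently small parallelogram centered at
$\pi(z)$, with sides along the unstable and stable directions. There are $\chi>0$
and $\tau_0$ such that the following holds for the block $W=z_{-m}\cdots z_m$,
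whenever $m$ is large. Every path from an occurrence of $W$ to another occurrence
$\tau\ge\tau_0$ steps later determines a branch of duration $\tau$. Its strip
contains all the points coded by that path.

\medskip\noindent\textbf{(A4) Strong positive recurrence}~\cite{BBG}. For a shift as
in (A2), the measure of maximal entropy is exponentially recurrent. Equivalently,
at any vertex of any higher-block presentation, the numbers $Z_\tau$ of
first-return loops of length $\tau$ satisfy $\sum Z_\tau e^{-h\tau}=1$ and
$Z_\tau\le Ce^{(h-\kappa)\tau}$ for some $\kappa>0$.

\medskip\noindent\textbf{(A5) Equilibrium measures}~\cite{BS,Sarig11}. On a mixing
countable Markov shift of finite entropy, an equilibrium measure $\hat\mu$ of a
bounded H\"older potential gives positive mass to every cylinder. For a fixed symbol
$W$, the ratio $\hat\mu[uv]/(\hat\mu[u]\hat\mu[v])$ is bounded above and away from
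zero over all admissible words $uv$ in which $v$ begins with $W$.

\begin{proof}[Proof of Proposition~\ref{prop:horseshoe}]
Choose $X$ by (A1) and code it by (A2). In the case of a sea, take $\chi_0$ smaller
than the metric entropy of the sea. Choose a nonperiodic $z\in\Sigma$ with $\pi(z)$
in the interior of $D$. A typical point for the measure of maximal entropy will do,
since the circle $\partial D$ carries no entropy. Let $K_0$ be the multiplicity
bound for the symbol $a=z_0$.

Apply (A3), and enlarge $\tau_0$ so that
\begin{equation}
  14K_0\sum_{\tau\ge\tau_0}e^{-h\tau}<1 .
  \label{eq:tau0}
\end{equation}
Since $z$ is not periodic, for large $m$ any two occurrences of $W$ are at least
$\tau_0$ apart. Pass to the higher-block presentation in which $W$ is a symbol, and
take as letters the first-return loops at $W$. By (A3) each letter labels a branch.
By (A4) the two estimates in (H1) hold.

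Distinct words $w$ of the same duration $\tau$ give distinct periodic sequences
$w^\infty$. The point $\pi(w^\infty)$ is the unique fixed point of $f^\tau$ in
$V_w$. So at most $K_0$ of these words share a strip. By~\eqref{eq:tau0} and (A4),
$Z_{\tau_*}>14K_0$ for some $\tau_*$. This yields fifteen letters of duration
$\tau_*$ with distinct, hence disjoint, strips, and proves (H2).

Let $d$ be the greatest common divisor of the durations, which is the period of
$\Sigma$. Replace $f$ by $f^d$, and $\Sigma$ by its cyclic component containing $W$.
The letters are unchanged and their durations are divided by $d$. The shift is now
mixing, and (H1) holds in full.

In the case of a sea, lift its normalized area to the original shift. By Pesin's
formula~\cite{Pesin} and Ruelle's inequality, the lift is an equilibrium measure for
the bounded H\"older potential $-\log\|Df|_{E^u}\|$. Its normalized restriction
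$\hat\mu$ to the chosen cyclic component is an ergodic equilibrium measure for the
$d$th power of the shift~\cite{Sarig11}. The projection $\mu$ of $\hat\mu$ is at most
$d$ times the normalized area of the sea, so it has bounded density.

Cut a $\hat\mu$-typical sequence at its occurrences of $W$. This gives the code, and
(A3) places the trajectory in the required strips. By (A5), every letter has
positive frequency. Also by (A5), the probability of reading $u\,i\,w\,j\,v$ from a
given time is comparable to the product of the probabilities of the five factors,
uniformly in the words $u,w,v$. Changing $i$ and $j$ among the special letters moves
no tile, and so changes this probability by a bounded factor. Letting $u$ and $v$
grow gives the conditional bound in (H3).
\end{proof}

\end{document}
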